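\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Relaxation of hyperbolic triangulations under Pachner moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We run the Monte Carlo dynamics of two dimensional quantum gravity on an infinite triangulation. Edges are flipped, and vertices of degree three are inserted and removed with fugacity $\lambda$. The initial state is any periodic triangulation of the hyperbolic plane, for example the $7$-regular one. We prove a sharp transition at $\lambda_c=1/(12\sqrt3)$. For $\lambda<\lambda_c$ the process converges locally to the planar stochastic hyperbolic triangulation with parameter $\lambda$. For $\lambda=\lambda_c$ it converges to the uniform infinite planar triangulation. For $\lambda>\lambda_c$ its volume grows exponentially. When only flips are allowed, we show that every limit point is a mixture of these triangulations.
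\end{abstract}

\section{Introduction}

Random triangulations were first simulated by starting from a fixed triangulation and applying random local moves \cite{KKM,JKP}. The infinite objects which such a procedure ought to produce are now well understood. They are the uniform infinite planar triangulation (UIPT) \cite{AS} and the planar stochastic hyperbolic triangulations (PSHT) \cite{Cur,B18}, which are the full plane counterparts of the domain Markov maps of \cite{AR}. It is a basic question whether the procedure does produce them. Does a regular tiling relax to a Markovian triangulation, in a time which does not depend on the size of the system? We answer this for all periodic tilings of the hyperbolic plane and all values of the fugacity.

A \textbf{triangulation} is a connected gluing of finitely or countably many oriented triangles, whose \textbf{sides} are glued in pairs compatibly with the orientations. Corners are identified only when the gluing forces it. Loops, multiple edges and vertices of infinite degree are allowed. The \textbf{root} is a distinguished side, and $\deg$ denotes the degree of its initial vertex. Let $\cT$ be the set of rooted triangulations up to isomorphism. A function on $\cT$ is \textbf{local} if, for some $r$, it depends only on the faces within dual distance $r$ of the root face and on the gluings between them. With the topology generated by local functions, $\cT$ is compact and metrizable, and $1/\deg$ is continuous. If the limit has finite degrees, convergence in $\cT$ implies local convergence in the usual sense.

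A triangulation is \textbf{periodic} if it is the universal cover of a finite triangulation $S$ of a closed orientable surface of genus $g\ge1$. The $d$-regular triangulation of the plane is periodic for every $d\ge6$, with $g=1$ if $d=6$ and $g\ge2$ if $d\ge7$. Throughout, $S$ is fixed, $n_0$ is its number of sides, and $d_S$ is its number of vertices divided by $n_0$. In the $d$-regular case $d_S=1/d$.

\section{Main results}

Put $\lambda_c=1/(12\sqrt3)$. Let $t$ be a finite rooted planar triangulation with one simple hole. We write $t\subset T$ if $T$ is obtained by filling that hole. We quote the following from \cite{Cur,B18,BL}; see the introduction and Section 1.3 of \cite{BL}.

\begin{thm}\label{thm:psht}
For $\lambda\in(0,\lambda_c]$ there is a random one-ended triangulation $\T_\lambda$ of the plane, with finite degrees, such that
\begin{equation}\label{eq:psht}
\P(t\subset\T_\lambda)=C_p(\lambda)\lambda^{v}
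\end{equation}
whenever $t$ has $v$ vertices and a hole of perimeter $p$. The map $\T_{\lambda_c}$ is the UIPT. The function $d(\lambda)=\E[1/\deg]$ is strictly increasing, and $d(\lambda_c)=1/6$.
\end{thm}

We let $\T_0$ be the triangulation whose dual is the $3$-regular tree, and set $d(0)=0$.

\subsection{The dynamics}\label{sec:dyn}

There are three Pachner moves at a side $x$.
\begin{description}
\item[Flip.] Let $x$ be glued to $x'$. If they lie in distinct faces $(x,a,b)$ and $(x',c,e)$, replace these faces by $(x,b,c)$ and $(x',e,a)$. Otherwise do nothing.
\item[Insertion.] Divide the face of $x$ into three faces around a new vertex. The six new sides are called the children of $x$.
\item[Removal.] If the vertex opposite to $x$ has degree three and lies in three distinct faces, delete it and merge these faces. Otherwise do nothing.
\end{description}
Write $\theta,\iota:\cT\to\cT$ for the flip and the insertion at the root. The map $\theta$ is a bijection, and $\theta^2$ is a change of root. The map $\iota$ is injective. Its image $R$ is the set on which a removal at the root is possible.

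Fix $\kappa\ge0$ and $\lambda>0$. At every side, independently, we attempt a flip at rate $1/2$, an insertion at rate $\kappa\lambda/3$ and a removal at rate $\kappa/3$. Thus an edge flips at rate $1$, a face is divided at rate $\kappa\lambda$, and a removable vertex disappears at rate $\kappa$. This defines a process $(X_t)$ from any initial triangulation (Proposition \ref{prop:construct}). For a continuous $f$ on $\cT$ put
\[
U_tf(T,x)=\E\Big[\sum_y f(X_t,y)\ \Big|\ X_0=T\Big],
\]
where $y$ runs over the sides of $X_t$ which are equal to $x$ or descend from it.

From now on $X_0$ is the universal cover of $S$, and $x_0$ is a lift of a uniform side of $S$. Define
\[
m_t(f)=\E\big[U_tf(X_0,x_0)\big],\qquad \rho_t=m_t(1),\qquad \mu_t=m_t/\rho_t .
\]
So $\rho_t$ is the \textbf{volume} at time $t$ per unit of initial volume, and $\mu_t$ is the law of $X_t$ seen from a typical side. If $\kappa=0$, then $\rho_t=1$ and $\mu_t$ is just the law of $(X_t,x_0)$.

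\subsection{The phase transition}

\begin{thm}\label{thm:main}
Let $g\ge2$ and $\kappa>0$.
\begin{enumerate}
\item[(i)] If $\lambda<\lambda_c$, then $\mu_t$ converges to the law of $\T_\lambda$, and
\[
\rho_t\longrightarrow\frac{1/6-d_S}{1/6-d(\lambda)} .
\]
\item[(ii)] If $\lambda=\lambda_c$, then $\mu_t$ converges to the law of the UIPT. Moreover $\rho_t\to\infty$ and $t^{-1}\log\rho_t\to0$.
\item[(iii)] If $\lambda>\lambda_c$, then $\rho_t\ge ce^{ct}$ for some $c>0$ and all $t$.
\end{enumerate}
\end{thm}

The limit in (i) and (ii) depends neither on the tiling nor on $\kappa$. The theorem also applies to finite simulations, and says that the time needed to equilibrate local statistics does not grow with the size of the surface.

\begin{cor}\label{cor:finite}
Let $g\ge2$, $\kappa>0$ and $\lambda\le\lambda_c$. Start the dynamics $X^k_t$ from finite covers $S_k$ of $S$ whose injectivity radii tend to infinity. Then for every local $f$,
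\[
\lim_{t\to\infty}\lim_{k\to\infty}\frac{\E\sum_y f(X_t^k,y)}{\E\sum_y1}=\E f(\T_\lambda),
\]
where both sums run over all sides of $X^k_t$.
\end{cor}

\subsection{Flips alone}

When $\kappa=0$ the density of vertices is conserved, and $\lambda$ plays no role.

\begin{thm}\label{thm:flip}
Let $g\ge1$ and $\kappa=0$. Every limit point of $\mu_t$ as $t\to\infty$ is the law of $\T_\Lambda$ for a random $\Lambda\in[0,\lambda_c]$ with $\E\,d(\Lambda)=d_S$. If $g=1$, then $\mu_t$ converges to the law of the UIPT.
\end{thm}

For $\kappa=0$ and $g\ge2$ this falls short of convergence: we do not prove that $\Lambda$ is deterministic. See Question \ref{q:pure}.

\subsection{Equilibria}

A probability measure on $\cT$ is \textbf{unimodular} if it is invariant under moving the root to the next side of its face, and under moving the root to the side glued to it. A triangulation is \textbf{planar} if every finite connected gluing of triangles contained in it has genus zero. Call $\mu$ \textbf{balanced} if it is unimodular, is carried by infinite planar triangulations, and is invariant under $\theta$. Call it \textbf{$\lambda$-balanced} if in addition $\mu(\iota A)=\lambda\mu(A)$ for all Borel sets $A$. These are the detailed balance conditions for our moves.

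\begin{thm}\label{thm:class}
The balanced measures are exactly the mixtures of the laws of $\T_\lambda$, $\lambda\in[0,\lambda_c]$. For $\lambda\le\lambda_c$, the law of $\T_\lambda$ is the only $\lambda$-balanced measure. For $\lambda>\lambda_c$ there is none.
\end{thm}

Theorem \ref{thm:class} is a variant of the classification of Markovian triangulations by Budzinski and Louf \cite[Theorem 2]{BL} and by Budzinski \cite[Theorem 1]{B22}. Our proof follows their strategy: write peeling equations, decompose their solutions into multiplicative ones, and exclude multiple ends by positivity. We give it in full, because the Markov property of \cite{B22} involves identifications between vertices of infinite degree, which local moves do not control.

The rigorous results on these dynamics that we know of concern finite systems. Examples are the lower bound $n^{5/4}$ on the mixing time of flips on the sphere \cite{B17}, and the polynomial upper bound for quadrangulations \cite{CS}. The convergence of high genus triangulations to the PSHT \cite{BL} is a statement about equilibrium. To our recollection, flips on infinite triangulations are also discussed in Budzinski's thesis \cite{Bth}, and we claim no novelty for the model itself. We know of no earlier proof of relaxation from a hyperbolic tiling.

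Our main tool is the decay of free energy, which goes back to Holley \cite{Hol}. Holley's argument uses boxes with negligible boundary, and these do not exist in negative curvature. For spin systems on a fixed nonamenable graph, Shriver \cite{Shr} replaces them by finite approximations of the graph. Here the graph itself evolves, and a single finite approximation of genus $G$ has excess free energy of order $G\log G$, which is too large. We therefore start from a \emph{uniformly random} cover of $S$. The number of covers and the weighted number of all triangulations of the same genus agree up to an exponential factor, so the excess drops to order $G$.

\section{Background}

\subsection{Patches and peeling}

A \textbf{patch} is a finite connected rooted gluing of triangles in which some sides may be left \textbf{free}. It is a compact oriented surface, and its boundary components are its \textbf{holes}. We write $q\emb T$ if there is an injection of the triangles of $q$ into those of $T$ which preserves the root, the orientations and the gluings of $q$. Free sides of $q$ may be glued to each other in $T$, as in the peeling process of \cite{Budd}. The sets $\{q\emb T\}$ are open and closed, and a finite measure on $\cT$ is determined by its values on them.

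Let $q$ have genus zero, $v$ interior vertices, and $k\ge1$ holes of perimeters $p_1,\dots,p_k\ge1$. Its \textbf{type} is $(P;v)$, where $P$ is the multiset of perimeters. By Euler's formula, $q$ has
\[
F=2v+p_1+\dots+p_k+2k-4
\]
faces. Every type with $F\ge1$ occurs, as one sees by gluing sides of a triangulated $(F+2)$-gon. So the set $\cY$ of types consists of all pairs $(P;v)$ with $P$ nonempty, except $(1;0)$ and $(2;0)$.

\begin{prop}[\cite{Hat}, see also {\cite[Proposition 3.8]{FST}}]\label{prop:hat}
Consider a compact connected oriented surface and a finite set of marked points which meets every boundary component. Any two triangulations with this vertex set are related by flips. In particular, two patches of the same type are related by flips and a change of root.
\end{prop}

A \textbf{filling} of a hole closes it with finitely many faces and gluings, without creating genus. Let $z(p,m)$ be the number of fillings of a hole of perimeter $p$ which create $m$ interior vertices. We regard a hole of perimeter $0$ as one interior vertex, so $z(0,m)=\mathbf 1_{m=1}$. Put $Z_\lambda(p)=\sum_mz(p,m)\lambda^m$.

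In a filling, a given free side is glued either to a new face or to another side of the same hole. In the second case the hole splits into holes of perimeters $i,j\ge0$ with $i+j=p-2$. Hence $W=Z_\lambda$ solves Tutte's equation
\begin{equation}\label{eq:tutte}
W(0)=\lambda,\qquad W(p)=W(p+1)+\sum_{i+j=p-2}W(i)W(j)\quad(p\ge1).
\end{equation}

\subsection{Enumeration in high genus}

Let $\tau(n,G)$ be the number of rooted triangulations of genus $G$ with $2n$ faces. Each of them has $n+2-2G$ vertices.

\begin{thm}[{\cite[Theorem 3]{BL}}]\label{thm:BL}
If $0\le G_n\le(n+1)/2$ and $G_n/n\to s\in[0,1/2]$, then $\tau(n,G_n)=n^{2G_n}\exp(f(s)n+o(n))$. Here $f$ is finite and $f(0)=\log(1/\lambda_c)$.
\end{thm}

The fillings of a single triangle are the rooted triangulations of the sphere, so $z(3,m)=\tau(m-2,0)$. Consequently
\begin{equation}\label{eq:radius}
Z_\lambda(3)=\infty\quad\text{for }\lambda>\lambda_c.
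\end{equation}

\begin{lem}\label{lem:Z}
For $0<\xi<\lambda_c$ there is $C$ such that for all $G\ge1$,
\[
\mathcal Z_G(\xi):=\sum_n\tau(n,G)\,\xi^{n+2-2G}\le C^GG^{2G}.
\]
\end{lem}

\begin{proof}
Fix $\xi'\in(\xi,\lambda_c)$. By passing to subsequences in Theorem \ref{thm:BL}, we find $C_1$ and $L$ such that $\tau(n,G)\le n^{2G}e^{C_1n}$ always, and $\tau(n,G)\le n^{2G}(\xi')^{-n}$ when $n\ge LG$. The terms with $n<LG$ contribute at most $LG\,(LG)^{2G}e^{C_1LG}$. For the others, define $c>0$ by $e^{2c}=\xi'/\xi$, and use $n^{2G}\le(2G/c)^{2G}e^{cn}$. They contribute at most $\xi^{2-2G}(2G/c)^{2G}\sum_ne^{-cn}$.
\end{proof}

\subsection{Random covers}

Suppose that $g\ge2$, and let $\Gamma=\pi_1(S)$. We use three facts about homomorphisms from $\Gamma$ to the symmetric group on $N$ points.
\begin{itemize}
\item There are at least $(N!)^{2g-1}$ of them, by Hurwitz's character formula (see \cite[Proposition 3.2]{LS}).
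\item A uniform one is transitive with probability tending to $1$ \cite[Theorem 1.12]{LS}.
\item Under a uniform one, each fixed $\gamma\neq1$ has $O(1)$ fixed points in expectation \cite[Theorem 1.2]{MP}.
\end{itemize}
Let $S_N$ be the cover of $S$ defined by a uniform transitive homomorphism. If $g=1$, we instead take $N=k^2$ and let $S_N$ be the cover associated with $(k\mathbb Z)^2$. In both cases $S_N$ has $Nn_0$ sides and genus
\[
G=1+N(g-1).
\]
Let $m_0^N$ be the law of $S_N$ rooted at a uniform side.

\begin{lem}\label{lem:cover}
As $N\to\infty$, $m_0^N\to m_0$ weakly. For large $N$, every atom of $m_0^N$ has mass at most $2(N!)^{2-2g}$.
\end{lem}

\begin{proof}
Both claims are clear for $g=1$, so let $g\ge2$. Condition on the side $y$ of $S$ below the root, and base $\Gamma$ in the face of $y$. The rooted cover is then described by a uniform subgroup $H\le\Gamma$ of index $N$.

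A neighbourhood of given radius of the root agrees with the corresponding one in $X_0$, unless $H$ meets a fixed finite subset of $\Gamma\setminus\{1\}$. By the second and third facts, this has probability $O(1/N)$.

A rooted triangulation has at most one covering map onto $S$ which sends the root to $y$. So it arises from at most one $H$. Each $H$ comes from $(N-1)!$ transitive homomorphisms, out of a total of at least $\frac12(N!)^{2g-1}$.
\end{proof}

\subsection{The dynamics in infinite volume}

The proof of the following proposition is a percolation argument, which we give in Appendix \ref{app}.

\begin{prop}\label{prop:construct}
The process of Section \ref{sec:dyn} exists for every initial triangulation. If $X_0$ is infinite and planar, then so is $X_t$. If $f$ is continuous on $\cT$, then so is $U_tf$, and $\|U_tf\|_\infty\le e^{2\kappa\lambda t}\|f\|_\infty$.
\end{prop}

\section{Equilibrium measures}

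In this section we prove Theorem \ref{thm:class}.

\subsection{The peeling equations}

Let $T$ be infinite and planar, and let $q\emb T$. Two different holes of $q$ cannot be joined by a gluing, or by a chain of faces outside $q$, because this would create genus. So every face outside $q$ belongs to exactly one hole. Call a hole \textbf{infinite} if it contains infinitely many faces. At least one hole is infinite. For a balanced $\mu$, put
\[
a_\mu(q)=\mu(q\emb T\text{ and all holes of $q$ are infinite}).
\]

\begin{lem}\label{lem:peel}
The number $a_\mu(q)$ depends only on the type of $q$. The resulting function $a=a_\mu$ on $\cY$ determines $\mu$. It satisfies $a(3;0)=1$ and, for every type and every choice of a hole $p$ in it,
\begin{equation}\label{eq:peel}
\begin{split}
a(p,P;v)=a(p+1,P;v)&+2\sum_{j=1}^{p-2}\sum_{m\ge1}z(p-2-j,m)\,a(j,P;v+m)\\
&+\sum_{\substack{i,j\ge1\\ i+j=p-2}}a(i,j,P;v).
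\end{split}
\end{equation}
If $\mu$ is $\lambda$-balanced, then $a(P;v+1)=\lambda a(P;v)$.
\end{lem}

\begin{proof}
Let $q'$ be obtained from $q$ by one flip or by a change of root. The event defining $a_\mu(q)$ is mapped bijectively onto the event defining $a_\mu(q')$ by a fixed composition of $\theta$ and the two re-rooting maps. All of these preserve $\mu$. The first claim now follows from Proposition \ref{prop:hat}. In the same way, $\iota$ maps the event for $q$ onto the event for $\iota q$, which gives the last claim.

We recover $\mu(q\emb T)$ from $a$ by summing over the set of finite holes and over their fillings. So $a$ determines $\mu$.

For \eqref{eq:peel}, reveal what is glued to a given side of the hole $p$. If it is a new face, we get the first term. Otherwise, by planarity, it is another side of the same hole, which then splits in two. If exactly one part is infinite, we sum over the fillings of the other part and get the second term. If both parts are infinite, we get the third term.
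\end{proof}

\subsection{Solving the equations}

The next lemma is what excludes multiple ends.

\begin{lem}\label{lem:rigid}
Let $\lambda\ge0$. Let $W$ and $Z$ be solutions of \eqref{eq:tutte} with values in $[0,\infty)$ such that $W\ge Z$. Then $W(1)=Z(1)$.
\end{lem}

\begin{proof}
Suppose that $W(1)>Z(1)$. Let $s$ be the radius of convergence of $w(x)=\sum_{p\ge0}W(p)x^p$. By \eqref{eq:tutte}, $W$ is nonincreasing on $p\ge1$, and $W(3k+1)\ge W(1)^{k+1}$ for all $k$. Hence $1\le s<\infty$.

Summing \eqref{eq:tutte} against $x^p$ gives $x^3w^2+(1-x)w=\lambda(1-x)+W(1)x$. Equivalently,
\[
\big(1-x+2x^3w(x)\big)^2=\Delta_W(x):=(1-x)^2+4x^3\big(\lambda(1-x)+W(1)x\big).
\]
The same identity holds for $Z$, whose series converges on $[0,s)$. Therefore $\Delta_Z\ge0$ on $[0,s]$, and
\[
\Delta_W(s)=\Delta_Z(s)+4\big(W(1)-Z(1)\big)s^4>0.
\]
So $\Delta_W$ has an analytic square root near $s$, and $w$ extends analytically to a neighbourhood of $s$. Since $w$ has nonnegative coefficients, this contradicts Pringsheim's theorem.
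\end{proof}

Call $b:\cY\to[0,\infty)$ a \textbf{supersolution} if it satisfies \eqref{eq:peel} with $\ge$ in place of $=$. Since $z(0,1)=1$, a supersolution satisfies, for $i,j\geq 1$,
\begin{equation}\label{eq:mono}
\begin{gathered}
b(p,P;v)\ge b(p+1,P;v),\qquad b(j+2,P;v)\ge b(j,P;v+1),\\
b(i+j+2,P;v)\ge b(i,j,P;v).
\end{gathered}
\end{equation}
For a type with $F$ faces, these inequalities give $b(P;v)\le b(F+2;0)\le b(3;0)$. Let $\cK$ be the set of supersolutions with $b(3;0)=1$. It is a convex subset of $[0,1]^{\cY}$, and it is closed by Fatou's lemma. Hence it is compact.

\begin{lem}\label{lem:extreme}
Let $b$ be an extreme point of $\cK$ which solves \eqref{eq:peel}, and put $\lambda=b(3;1)$. Then $\lambda\le\lambda_c$, $b(3;v)=\lambda^v$ for all $v$, and $b$ is determined by $\lambda$.
\end{lem}

\begin{proof}
Consider the functions $(P;v)\mapsto b(P;v+1)$ and $(P;v)\mapsto b(r,P;v)$ on $\cY$, where $r\ge1$. Each of them solves \eqref{eq:peel}. Each is also at most $b$, because by \eqref{eq:mono}
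\begin{gather*}
b(p,P;v)\ge b(p+2,P;v)\ge b(p,P;v+1),\\
b(p,P;v)\ge b(p+r+2,P;v)\ge b(p,r,P;v).
\end{gather*}
Such a function and its difference with $b$ are nonnegative solutions, so both are nonnegative multiples of elements of $\cK$. By extremality they are multiples of $b$. Thus there are $\gamma_r\ge0$ such that, for $(P;v)\in\cY$,
\begin{equation}\label{eq:mult}
b(P;v+1)=\lambda\, b(P;v),\qquad b(r,P;v)=\gamma_r\,b(P;v).
\end{equation}

Write $Z=Z_\lambda$. Keeping only the terms with $j=3$ in the equation for the type $(i+5;0)$ gives $1\ge2Z(i)$. So $Z$ is finite, and $\lambda\le\lambda_c$ by \eqref{eq:radius}.

Next apply \eqref{eq:peel} to the hole $r$ of the type $(r,3;0)$. By \eqref{eq:mult} this reads
\[
\gamma_r=\gamma_{r+1}+2\sum_{j=1}^{r-2}Z(r-2-j)\gamma_j+\sum_{\substack{i,j\ge1\\ i+j=r-2}}\gamma_i\gamma_j .
\]
Set $\gamma_0=0$. Adding Tutte's equation for $Z$, we see that $Z+\gamma$ solves \eqref{eq:tutte}. Lemma \ref{lem:rigid} gives $\gamma_1=0$. Since $\gamma_r$ is nonincreasing for $r\ge1$, all the $\gamma_r$ vanish.

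For $p=1$ and $p=2$ the sums in \eqref{eq:peel} are empty. So a hole of perimeter $1$ or $2$ can be replaced by one of perimeter $3$ without changing $b$. Together with \eqref{eq:mult}, this shows that $b$ vanishes on all types with at least two holes. It also shows that $b(p;v)=\lambda^vc_p$ for some numbers $c_p$ with $c_1=c_2=c_3=1$. Finally, \eqref{eq:peel} gives
\[
c_{p+1}=c_p-2\sum_{j=1}^{p-2}Z(p-2-j)c_j\qquad(p\ge3),
\]
which determines the $c_p$.
\end{proof}

We write $b_\lambda$ for the function in Lemma \ref{lem:extreme}. It remains to identify it.

\begin{lem}\label{lem:pshtbal}
For $\lambda\in[0,\lambda_c]$, the law of $\T_\lambda$ is $\lambda$-balanced.
\end{lem}

\begin{proof}
This is clear for $\lambda=0$, so let $\lambda>0$. Let $\psi$ be $\theta$, $\iota$ or one of the two re-rooting maps. Let $t$ be a possible value of the hull of the ball of radius $r\ge2$ around the root vertex. Then $\psi$ acts inside $t$, and it maps the event $\{t\subset T\}$ onto $\{\psi t\subset T\}$. The perimeter is unchanged. The number of vertices is unchanged too, except that it increases by one if $\psi=\iota$.

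By \eqref{eq:psht}, the required identity therefore holds on these events. Any two of them are nested or disjoint. They cover the set of one-ended triangulations of the plane with finite degrees, and they generate its Borel $\sigma$-field. Since $T$ belongs to this set if and only if $\psi T$ does, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\mu$ be balanced. By Choquet's theorem, $a_\mu$ is an average of extreme points of $\cK$. Since $a_\mu$ satisfies \eqref{eq:peel} with equality, so does almost every one of these extreme points. By Lemma \ref{lem:extreme},
\[
a_\mu=\int b_s\,\eta(ds)
\]
for a probability measure $\eta$ on $[0,\lambda_c]$.

If $\mu$ is $\lambda$-balanced, then $\int s^v\eta(ds)=a_\mu(3;v)=\lambda^v$ for all $v$. Hence $\eta=\delta_\lambda$, and in particular $\lambda\le\lambda_c$. Applying this to $\T_\lambda$, by Lemma \ref{lem:pshtbal}, shows that $b_\lambda$ is the function associated with the law of $\T_\lambda$.

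The map $\mu\mapsto a_\mu$ is affine and injective. So every balanced $\mu$ is the mixture $\int\mathrm{Law}(\T_s)\,\eta(ds)$. Conversely, every such mixture is balanced by Lemma \ref{lem:pshtbal}.
\end{proof}

\section{Relaxation}

In this section we prove Theorems \ref{thm:main} and \ref{thm:flip}. We assume that $g\ge2$ or $\kappa=0$. When $\kappa=0$ we fix any $\lambda<\lambda_c$.

\subsection{Finite approximations}

Let $X^N_t$ be the process started from $S_N$. It has genus $G$ at all times. Define a measure $M_t$ on $\cT$ by
\[
M_t(f)=\E\sum_yf(X_t^N,y),
\]
where the sum is over all sides, and put $m_t^N=M_t/(Nn_0)$. Every side at time $t$ is equal to, or descends from, exactly one initial side. Hence $m_t^N(f)=m_0^N(U_tf)$. By Lemma \ref{lem:cover} and Proposition \ref{prop:construct},
\begin{equation}\label{eq:conv}
m_t^N\to m_t\ \text{ weakly as }N\to\infty,\qquad m_t^N(1)\le e^{2\kappa\lambda t}.
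\end{equation}

Let $\mathcal P$ be the set of unimodular probability measures carried by infinite planar triangulations. It is compact, since finiteness and non-planarity are open conditions.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(i)] $\rho_t\big(1/6-\mu_t(1/\deg)\big)=1/6-d_S$. In particular $\inf_t\rho_t>0$.
\item[(ii)] $\mu_t\in\mathcal P$ for all $t$.
\item[(iii)] $\rho_t'=2\kappa\rho_t\big(\lambda-\mu_t(R)\big)$, and $t\mapsto\mu_t(f)$ is Lipschitz for every local $f$.
\end{enumerate}
\end{lem}

\begin{proof}
In a finite triangulation of genus $G$, Euler's formula gives $\sum_y(1/6-1/\deg y)=2G-2$. So $m_t^N(1/6-1/\deg)$ depends neither on $t$ nor on $N$, and it equals $1/6-d_S$. This number is positive if $g\ge2$, while $\rho_t=1$ if $\kappa=0$. Now (i) follows from \eqref{eq:conv}.

Each $m_t^N$ is invariant under re-rooting. So (ii) follows from \eqref{eq:conv} and Proposition \ref{prop:construct}.

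An insertion adds six sides and a removal deletes six. Therefore
\[
\frac d{dt}m_t^N(1)=2\kappa\big(\lambda m_t^N(1)-m_t^N(R)\big).
\]
The dual graph has degree three, so for a local $f$ one move changes $\sum_yf(\cdot,y)$ by a bounded amount. The total rate of moves is at most a constant times the number of sides. Hence $|\frac d{dt}m^N_t(f)|\le C_f\,m_t^N(1)$. In integrated form, both relations pass to the limit by \eqref{eq:conv}, and they give (iii).
\end{proof}

\subsection{The free energy estimate}

Let $f_1,f_2,\dots$ enumerate the indicators of the sets $\{q\emb T\}$. We measure the failure of detailed balance by
\[
\cD(\mu)=\sum_{j\ge1}2^{-j}\Big[\big(\mu(f_j\circ\theta)-\mu(f_j)\big)^2+\kappa\big(\lambda\mu(f_j\circ\iota)-\mu(f_j\mathbf 1_R)\big)^2\Big].
\]
This is a continuous function of $\mu$. A measure $\mu\in\mathcal P$ has $\cD(\mu)=0$ if and only if it is balanced (when $\kappa=0$) or $\lambda$-balanced (when $\kappa>0$).

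\begin{prop}\label{prop:key}
There is a constant $K$, and for each $\xi\in(0,\lambda_c)$ a constant $C_\xi$, such that for all $t\ge0$,
\begin{equation}\label{eq:key}
A(t):=\int_0^t\rho_s\,\cD(\mu_s)\,ds\le C_\xi+K\rho_t\log^+(\lambda/\xi).
\end{equation}
\end{prop}

\begin{proof}
We regard $X^N_t$ as a Markov chain on unrooted triangulations $T$ of genus $G$. Write $V(T)$ for the number of vertices, and $r$ for a rooted triangulation of genus $G$. The group $\Aut T$ acts freely on sides. So $M_t$ gives each rooting of $T$ the same mass, namely
\[
M_t(T)=\P(X_t^N\cong T)\,|\Aut T|.
\]

\emph{Reversibility.} Let $\pi(T)=\lambda^{V(T)}/|\Aut T|$. For every nonnegative $\phi$,
\begin{equation}\label{eq:root}
\sum_T\pi(T)\sum_y\phi(T,y)=\sum_r\lambda^{V(r)}\phi(r).
\end{equation}
Since $\theta^2$ is a change of root, $\theta$ matches the rooted flips from $T$ to $T'$ with those from $T'$ to $T$. Similarly, $\iota$ matches rooted insertions with rooted removals, and the ratio of their rates is $\lambda$. Hence $\pi$ is reversible. The density of the law of $X_t^N$ with respect to $\pi$ is $h_t=M_t\lambda^{-V}$. Define the free energy
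\[
\Phi(t)=\E\log h_t(X_t^N).
\]

\emph{The available free energy.} By Lemma \ref{lem:cover}, $M_0(T)\le2Nn_0(N!)^{2-2g}$. The number of vertices of $S_N$ is proportional to $N$, so
\[
\Phi(0)\le-(2g-2)\log N!+CN .
\]
On the other hand, the measure $\xi^{V(T)}/|\Aut T|$ has total mass at most $\mathcal Z_G(\xi)$. Jensen's inequality gives
\[
\Phi(t)\ge-\log\mathcal Z_G(\xi)-\log(\lambda/\xi)\,\E V(X_t^N).
\]
Since $G=1+N(g-1)$, Lemma \ref{lem:Z} and Stirling's formula give
\[
\log\mathcal Z_G(\xi)\le(2g-2)\log N!+C'_\xi N .
\]
The factorials cancel. Also, $V$ is at most one sixth of the number of sides, because $G\ge1$. Therefore
\begin{equation}\label{eq:budget}
\Phi(0)-\Phi(t)\le C''_\xi N+\tfrac16M_t(1)\log^+(\lambda/\xi).
\end{equation}

\emph{Dissipation.} Let $Q$ denote the jump rates. For a finite reversible chain we have
\begin{align*}
-\Phi'(t)&=\frac12\sum_{T,T'}\pi(T)Q(T,T')\big(h_t(T)-h_t(T')\big)\log\frac{h_t(T)}{h_t(T')}\\
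&\ge2\sum_{T,T'}\pi(T)Q(T,T')\Big(\sqrt{h_t(T)}-\sqrt{h_t(T')}\Big)^2 .
\end{align*}
By \eqref{eq:root}, the last expression equals $I(M_t)$, where
\[
I(M)=\sum_r\Big(\sqrt{M(r)}-\sqrt{M(\theta r)}\Big)^2+\frac{4\kappa}3\sum_r\Big(\sqrt{\lambda M(r)}-\sqrt{M(\iota r)}\Big)^2 .
\]

If $\kappa>0$ the state space is infinite, and we first suppress the insertions which would lead to more than $L$ faces. The resulting chain is finite and is still reversible for $\pi$. The computations above apply to it, with the suppressed insertions omitted from $I$. As $L\to\infty$, the masses $M_t(r)$ converge to those of the original chain. So do the total masses, since the number of sides is dominated by a Yule process. By \eqref{eq:budget} and Fatou's lemma, the original chain satisfies
\begin{equation}\label{eq:diss}
\int_0^tI(M_s)\,ds\le C''_\xi N+\tfrac16M_t(1)\log^+(\lambda/\xi).
\end{equation}

\emph{Passing to the limit.} Let $|f|\le1$. By the Cauchy--Schwarz inequality,
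\begin{align*}
\big(M(f\circ\theta)-M(f)\big)^2&=\Big(\sum_rf(\theta r)\big(M(r)-M(\theta r)\big)\Big)^2\\
&\le4M(1)\sum_r\Big(\sqrt{M(r)}-\sqrt{M(\theta r)}\Big)^2 ,\\
\big(\lambda M(f\circ\iota)-M(f\mathbf 1_R)\big)^2&=\Big(\sum_rf(\iota r)\big(\lambda M(r)-M(\iota r)\big)\Big)^2\\
&\le2(\lambda+1)M(1)\sum_r\Big(\sqrt{\lambda M(r)}-\sqrt{M(\iota r)}\Big)^2 .
\end{align*}
Hence $M(1)\,\cD\big(M/M(1)\big)\le C\,I(M)$, with $C$ depending only on $\lambda$. Insert this in \eqref{eq:diss}, divide by $Nn_0$, and let $N\to\infty$. By \eqref{eq:conv} and Fatou's lemma we obtain \eqref{eq:key}.
\end{proof}

\subsection{Subcritical and critical fugacity}

For $\lambda<\lambda_c$ we can take $\xi=\lambda$ in \eqref{eq:key}, so that $A$ is bounded. The following argument also covers the critical case, where the volume diverges.

\begin{lem}\label{lem:zero}
If $\lambda\le\lambda_c$, then $\cD(\mu_t)\to0$ as $t\to\infty$.
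\end{lem}

\begin{proof}
Suppose that $\cD(\mu_{t_k})$ is bounded away from zero along a sequence with $t_1\ge 1$ and $t_{k+1}\ge t_k+1$. By Lemma \ref{lem:basic}(iii), $t\mapsto\cD(\mu_t)$ is uniformly continuous and $\log\rho_t$ is Lipschitz. So there is $\varepsilon>0$ such that
\begin{equation}\label{eq:incr}
A(t_k)-A(t_k-1)\ge\varepsilon\rho_{t_k}\qquad\text{for all }k.
\end{equation}
Choose $\xi<\lambda_c$ with $K\log^+(\lambda/\xi)\le\varepsilon/2$. By \eqref{eq:key},
\[
\varepsilon\rho_{t_k}\le A(t_k)\le C_\xi+\tfrac\varepsilon2\rho_{t_k}.
\]
It follows that $\rho_{t_k}\le2C_\xi/\varepsilon$, and then that $A(t_k)\le2C_\xi$. But \eqref{eq:incr} and $\inf_t\rho_t>0$ force $A(t_k)\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i), (ii) and Corollary \ref{cor:finite}]
By Lemmas \ref{lem:basic}(ii) and \ref{lem:zero}, every limit point of $\mu_t$ is $\lambda$-balanced. By Theorem \ref{thm:class} it is the law of $\T_\lambda$. Since $\mathcal P$ is compact, $\mu_t$ converges to this law.

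In particular $\mu_t(1/\deg)\to d(\lambda)$. Lemma \ref{lem:basic}(i) then gives the limit of $\rho_t$, which is infinite when $\lambda=\lambda_c$. Also $\mu_t(R)\to\lambda$, so $\rho_t'/\rho_t\to0$ by Lemma \ref{lem:basic}(iii). This proves (i) and (ii).

For the corollary, the covers $S_k$ rooted at a uniform side converge in law to $m_0$. Since $U_tf$ and $U_t1$ are continuous, the inner limit equals $\mu_t(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
By Lemmas \ref{lem:basic}(ii) and \ref{lem:zero}, every limit point is balanced. By Theorem \ref{thm:class} it is the law of some $\T_\Lambda$. Since $\rho_t=1$, Lemma \ref{lem:basic}(i) gives $\mu_t(1/\deg)=d_S$ for all $t$. Hence $\E\,d(\Lambda)=d_S$. If $g=1$ then $d_S=1/6$. As $d(\lambda)<1/6$ for $\lambda<\lambda_c$, this forces $\Lambda=\lambda_c$ almost surely.
\end{proof}

\subsection{Supercritical fugacity}

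\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
By Theorem \ref{thm:class}, the continuous function $\cD$ has no zero on the compact set $\mathcal P$. So $\cD(\mu_t)\ge\delta$ for some $\delta>0$ and all $t$. Put $J(t)=\int_0^t\rho_s\,ds$, and apply \eqref{eq:key} with any fixed $\xi$. We get
\[
\delta J(t)\le C+CJ'(t).
\]
Since $\inf_t\rho_t>0$, we have $J(t)\to\infty$. Thus $J'\ge\frac{\delta}{2C}J$ for all large $t$. So $J$ grows at least exponentially, and so does $\rho_t=J'(t)$.
\end{proof}

\section{Conclusion}

Three questions remain open. The first is the gap left in Theorem \ref{thm:flip}.

\begin{question}\label{q:pure}
Let $\kappa=0$ and $g\ge2$. Does $\mu_t$ converge to the law of $\T_\lambda$, where $d(\lambda)=d_S$?
\end{question}

One has to show that $X_t$ does not separate into regions of different curvature with a vanishing density of interfaces. Proposition \ref{prop:key} does not exclude this, because the dissipation of such a state tends to zero.

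Periodicity was used to produce finite approximations with enough entropy (Lemma \ref{lem:cover}). We do not know whether it is needed.

\begin{question}
Does Theorem \ref{thm:main} hold for every ergodic unimodular triangulation of the plane with $\E[1/\deg]<1/6$?
\end{question}

Finally, for $\lambda>\lambda_c$ no limit point satisfies detailed balance, while Lemma \ref{lem:basic}(i) shows that $\mu_t(1/\deg)\to1/6$.

\begin{question}
Does $\mu_t$ converge when $\lambda>\lambda_c$? If so, what is the geometry of the limit?
\end{question}

\appendix
\section{Proof of Proposition \ref{prop:construct}}\label{app}

\emph{Finite patches.} Name the six children created by the $n$th insertion at $x$ by $(x,n,1),\dots,(x,n,6)$. Give every possible name three independent Poisson clocks, with the rates of Section \ref{sec:dyn}. These clocks define the dynamics on any finite patch, where a move is suppressed if it needs a gluing which is absent. The number of descendants of a side, including itself, is dominated by a Yule process. It has mean at most $e^{2\kappa\lambda t}$ and finite variance. In particular there is no explosion.

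No move changes the gluing of the sides which survive it. Say that an edge of the initial patch is \textbf{hit} if it is flipped or deleted by time $\delta$. Each edge is flipped or deleted at rate at most $1+2\kappa$, and one move affects at most three edges in this way. So, for small $\delta$, the probability that $k$ given edges are all hit is at most
\begin{equation}\label{eq:hit}
\P\big(\mathrm{Poisson}((1+2\kappa)k\delta)\ge k/3\big)\le\big(3e(1+2\kappa)\delta\big)^{k/3}.
\end{equation}
Fix $\delta>0$ so that the right side is at most $64^{-k}$.

\emph{Comparing two patches.} Let $(T,x)\in\cT$. Let $T_n$ be the patch formed by the faces within dual distance $n$ of the face of $x$, with all gluings between them. Let $q$ be any finite patch in $T$ which contains $T_n$. Run the dynamics on $T_n$ and on $q$ with the same clocks. A \textbf{cluster} is a component of the faces of $q$, where two faces are joined if they share an edge which is hit in at least one of the two processes.

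Any move which involves sides from two different clusters would hit an edge between them. So a cluster contained in $T_{n-1}$ evolves during $[0,\delta]$ exactly as it would on its own, and hence in the same way in both processes.

Fix $r\ge0$. Let $B$ be the event that some dual path from the face of $x$ to distance $n$ uses at most $r$ edges which are hit in neither process. Outside $B$, all clusters which can be reached from $x$ by crossing at most $r$ such edges lie in $T_{n-1}$. The two processes then agree during $[0,\delta]$ on the descendants of $x$, including $x$ itself, and on their dual neighbourhoods of radius $r$.

On $B$ there is a self-avoiding dual path of length $n$ from $x$, at least $(n-r)/2$ of whose edges are hit in one of the two processes. We sum \eqref{eq:hit} over the path, the set of hit edges and the choice of process. This gives
\begin{equation}\label{eq:loc}
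\P(B)\le3\cdot2^{n-1}\cdot2^n\cdot2\cdot8^{-(n-r)}=3\cdot8^r\,2^{-n}.
\end{equation}

\emph{The limit.} Take $q=T_{n+1}$ and apply the Borel--Cantelli lemma. Almost surely the cluster of each face, and its evolution during $[0,\delta]$, do not depend on $n$ once $n$ is large. This defines $X_t$ for $t\le\delta$. It is obtained from $T$ by making finitely many moves inside each of a family of disjoint finite patches. Moves preserve the topology of a patch. So $X_t$ is infinite and planar if $T$ is. For finite $T$ this is the ordinary Markov chain.

Let $f$ be local and $t\le\delta$. By \eqref{eq:loc}, the Cauchy--Schwarz inequality and the variance bound for the Yule process, $U_tf$ is the uniform limit of the corresponding quantities computed in $T_n$. These are local functions, so $U_tf$ is continuous. The Yule process also gives $\|U_tf\|_\infty\le e^{2\kappa\lambda t}\|f\|_\infty$. Since local functions are dense, continuity extends to all continuous $f$.

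Finally, repeat the construction on successive time intervals of length $\delta$, with fresh clocks. For $t=k\delta+s$ with $0\le s<\delta$ we have $U_t=U_\delta^kU_s$, and the proposition follows. \qed

\end{document}
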